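\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{conj}[theor]{Conjecture}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{defi}[theor]{Definition}
\theoremstyle{remark}
\newtheorem{rems}[theor]{Remarks}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ol}{\overline}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\bC}{\mathbf C}
\newcommand{\bH}{\mathbf H}
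\newcommand{\bq}{\mathbf q}
\newcommand{\bw}{\mathbf w}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}

\begin{document}

\title{Ramification of unlikely intersections.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in any smooth projective family over a number field, with base
of any dimension, the $p$-integral points of unlikely intersection on the
non-anomalous part of the base have bounded ramification index at every large
prime $p$. The bound depends neither on the point nor on the prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\subsection{The Zilber--Pink conjecture.}\label{setting}

Klingler and Yafaev \cite{KY} motivate the Andr\'e--Oort conjecture by a wider
question: in a family of varieties, how are the fibres with exceptional Hodge
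classes distributed? The expected answer is the Zilber--Pink conjecture for
variations of Hodge structure \cite{Kli,BKU}. This paper proves one of its
predictions, on the fields over which such fibres are defined. The family need
not come from a Shimura variety.

Let $K$ be a number field and $R=\OO_K[1/M]$. Let $\cB$ be a smooth separated
$R$-scheme of finite type, $f\colon\cY\to\cB$ a smooth projective morphism and
$\cS\subset\cB$ a closed subscheme. We write $B$ and $S$ for the generic
fibres and assume $B$ connected. We fix an integer $k\ge0$ and consider the
cohomology of $f$ in degree $k$.

Given an embedding $K\hookrightarrow\CC$ and an irreducible subvariety
$Y\subset S_\CC$, let $d(Y)$ be the dimension of the orbit of the Hodge flag
under the connected algebraic monodromy group of the smooth locus of $Y$. The
\emph{defect} of $Y$ is
$$\delta(Y)=d(Y)-\dim Y .$$
For a subvariety of a Siegel modular variety, $d(Y)$ is the dimension of the
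smallest weakly special subvariety containing $Y$.

\begin{defi}
Let $n\ge 0$. We say that $S$ is \emph{$n$-free} if $\delta(Y)>n$ for every
embedding $K\hookrightarrow\CC$ and every irreducible $Y\subset S_\CC$ of
positive dimension.
\end{defi}

This is the usual condition that anomalous subvarieties have been removed.
Suppose for instance that $S$ is geometrically irreducible, with quasi-finite
period map and simple adjoint generic Mumford--Tate group. By the geometric
Zilber--Pink theorem \cite{DR,BKU,BU}, a dense open subset of $S$ is $n$-free
for $n=\delta(S)-1$. For this $n$, the Mumford--Tate domains of dimension at
most $n$ are exactly those which are too small to be expected to meet $S$.

The Zilber--Pink conjecture contains the following statement.

\begin{conj}\label{ZP}
If $S$ is $n$-free, only finitely many points of $S(\CC)$ have a
Mumford--Tate domain of dimension at most $n$.
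\end{conj}

\subsection{The results.}

Hodge classes are not known to behave well under the Galois group, so we
measure the speciality of a fibre by its Galois representation. Let $p\nmid M$
be a prime, fix $K\hookrightarrow\ol\QQ_p$ and let $x\in\cS(\ol\ZZ_p)$. We
denote by $e(x)$ the ramification index over $\QQ_p$ of the field of definition
of $x$. Let $\fh_x$ be the Lie algebra of the image of the inertia group of
this field acting on $H^k_{\text{\'et}}(\cY_{x,\ol\QQ_p},\QQ_p)$. It is a de
Rham representation, and we put
$$n(x)=\dim D_{\dR}(\fh_x)/F^0D_{\dR}(\fh_x).$$
This is a $p$-adic counterpart of the dimension of the Mumford--Tate domain.
Replacing $\fh_x$ by a larger Lie algebra, such as that of a global Galois
image, can only increase it.

Our main result is the following.

\begin{theor}\label{main}
Suppose that $S$ is $n$-free. There is a constant $c$ such that for every
prime $p\ge c$, every embedding $K\hookrightarrow\ol\QQ_p$ and every
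$x\in\cS(\ol\ZZ_p)$ with $n(x)\le n$, one has $e(x)\le c$.
\end{theor}

We deduce it from a statement about crystalline periods in which no group
appears. Let $W=W(\ol{\mathbb F}_p)$ and $K_0=W[1/p]$. Let $L$ be a finite
extension of $K_0$, let $x\in\cS(\OO_L)$, and let $D$ be the rational
crystalline cohomology in degree $k$ of the special fibre of $\cY_x$. The Hodge
filtration is an $L$-point $\varphi(x)$ of a flag variety $\Fl(D)$ over $K_0$.
Degrees are taken in the Pl\"ucker embedding.

\begin{theor}\label{periods}
Suppose that $S$ is $n$-free and let $\Delta\ge1$. There is a constant $c$
such that the following holds for all $p\ge c$ and all $K\hookrightarrow K_0$.
If $x\in\cS(\OO_L)$ and $\varphi(x)$ lies on a subvariety of $\Fl(D)$ defined
over $K_0$, of dimension at most $n$ and degree at most $\Delta$, then
$[K_0(x):K_0]\le c$.
\end{theor}

Here are two applications. The second lies outside the theory of Shimura
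varieties.

\begin{cor}\label{abelian}
Let $\cS$ be a locally closed subscheme of a fine moduli scheme of principally
polarised abelian varieties over $R$, with $n$-free generic fibre. There is a
constant $c$ with the following property. If $x\in S(\ol\QQ)$ lies on a special
subvariety of dimension at most $n$, then $K(x)$ has ramification index at most
$c$ at every place of residue characteristic at least $c$ at which $x$ is
integral.
\end{cor}

\begin{cor}\label{hyp}
Let $m\ge2$ and $a\ge 2m+2$. Let $\cH$ be the $\ZZ$-scheme of smooth
hypersurfaces of degree $a$ in $\PP^{2m+1}$. There are a dense open subscheme
$\cH^\circ\subset\cH$ and a constant $c$ with the following property. Let
$p\ge c$ and let $X\in\cH^\circ(\ol\ZZ_p)$. If
$H^{2m}_{\mathrm{prim}}(X_{\ol\QQ_p},\QQ_p(m))$ has a non-zero vector fixed by
an open subgroup of inertia, then $X$ is projectively equivalent to a
hypersurface defined over an extension of $\QQ_p$ of ramification index at
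most $c$.
\end{cor}

This gives a criterion of Eisenstein type. Consider such a hypersurface over a
number field. If at one large prime it is integral on $\cH^\circ$ and its field
of moduli is sufficiently ramified, then it has no non-zero primitive $p$-adic
Tate class. In particular it satisfies the Tate conjecture for that $p$.

\begin{rems}
\begin{itemize}
\item[(a)] The inequality $\delta(Y)>n$ cannot be weakened. A curve in a
product of $r$ modular curves which lies in no proper weakly special subvariety
has defect $r-1$. Its points whose first coordinate is a quasi-canonical
lifting satisfy $n(x)\le r-1$ and are arbitrarily ramified.
\item[(b)] If $S$ is projective, integrality is automatic for large $p$.
\item[(c)] We fall short of conjecture~\ref{ZP}. We prove no finiteness for
the points of small ramification, and we say nothing about small primes or
about places where $x$ is not integral on $\cS$. Our proof does not compute $c$.
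\end{itemize}
\end{rems}

\subsection{Some remarks on earlier work.}

The Andr\'e--Oort conjecture was proved under the Generalized Riemann
Hypothesis in \cite{KY,UY}, and unconditionally in \cite{PST}. For the
Zilber--Pink conjecture in Shimura varieties we refer to \cite{DR}, and to
\cite{Pap} for curves in $Y(1)^3$. Varieties not defined over $\ol\QQ$ are
treated in \cite{KT,ADEF}. The paper \cite{ADEF} also cites a very recent
preprint of OpenAI, entitled \emph{Effective Zilber--Pink for mixed Shimura
varieties}, which we have not seen. The conjecture for Shimura varieties
implies corollary~\ref{abelian}. It does not cover theorems~\ref{main} and
\ref{periods} or corollary~\ref{hyp}, which concern general families and all
their $p$-adic points.

The model for our result is Coleman's theorem \cite{Col} that torsion points on
a curve of genus at least two are unramified at large primes. Dogra and Pandit
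\cite{DP} bound the ramification of unlikely intersections on curves in abelian
varieties. Dogra and Saha \cite{DS} study the unramified points on subvarieties
of abelian varieties of higher dimension.

Several ideas in the proof are borrowed. Combining $p$-adic period maps with
the Ax--Schanuel theorem is due to Lawrence and Venkatesh \cite{LV}. Carrying
Ax--Schanuel over to large residue characteristic appears in the work of
Urbanik and Yang \cite{UrY}. The control of horizontal sections by Frobenius
goes back to Dwork \cite{Katz}. Thickening a ramified point to $W[[u]]$ is
familiar from the work of Breuil, Faltings and Kisin \cite{Kis}. The new
ingredient is theorem~\ref{pencil}.

\subsection{Conventions.}

We write $\OO$ for the ring of integers of $\CC_p$ and $v$ for its valuation,
with $v(p)=1$. The valuation of a vector or a matrix is the least valuation of
its entries. A vector is \emph{primitive} if its valuation is zero. The
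valuation of an analytic function on a closed polydisc is the least valuation
of its values, which equals its Gauss valuation. We always assume $p\ge5$, and
we put
$$\eta=\eta_p=1/\lfloor\sqrt p\rfloor .$$
Thus $\eta\ge 2/(p-1)$ and $p\eta/2\ge1$.

\subsection{Organization of the paper.}

Section~\ref{AS} recalls the transcendence theorem we need.
Section~\ref{reduction} reduces all our statements to theorem~\ref{main2} and
describes the strategy. It uses the notation of section~\ref{prelim}. The proof
of theorem~\ref{main2} occupies sections~\ref{finiteness} to~\ref{end}.

\section{Functional transcendence.}\label{AS}

\subsection{The Ax--Schanuel theorem.}

We use \cite[theorem 1.1]{BT} in the following form.

\begin{theor}[Bakker--Tsimerman]\label{BT}
Let $Y$ be a smooth irreducible complex variety carrying a polarisable integral
variation of Hodge structure, and let $\varphi$ be a local period map. Let $A$
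be an irreducible locally closed analytic subset of the domain of $\varphi$
which is Zariski dense in $Y$. If $\varphi(A)$ lies in an algebraic subvariety
$Z$ of the flag variety, then
$$\dim Y+\dim Z\ge \dim A+d(Y).$$
\end{theor}

\subsection{Formal subvarieties.}

Let $\fk\supset K$ be a field and $\gamma\in S(\fk[[s_1,\dots,s_j]])$. The
Gauss--Manin connection trivialises de Rham cohomology along $\gamma$, so the
Hodge filtration gives a formal map $\varphi_\gamma$ to a flag variety
over $\fk$.

\begin{cor}\label{formal}
Suppose that $S$ is $n$-free and that $\fk$ can be embedded in $\CC$. If
$\varphi_\gamma$ factors through a subvariety $Z$ of dimension at most $n+1$,
then $\gamma$ is constant.
\end{cor}

\begin{proof}
We may take $\fk=\CC$. Suppose that $\gamma$ is not constant and let $Y$ be its
Zariski closure. The map $\gamma$ factors through the analytic germ
$Y\cap\varphi^{-1}(Z)$ at $\gamma(0)$. As $\CC[[s_1,\dots,s_j]]$ is a domain,
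it factors through an irreducible component $A$ of this germ. Then
$\dim A\ge1$ and $A$ is Zariski dense in $Y$. Apply theorem~\ref{BT} to a
connected smooth open piece of $A$ inside the smooth locus of $Y$. We get
$\delta(Y)\le\dim Z-1\le n$, a contradiction.
\end{proof}

\section{Reduction and strategy.}\label{reduction}

\subsection{First reduction.}

\begin{prop}
Theorem~\ref{periods} implies theorem~\ref{main}.
\end{prop}

\begin{proof}
Put $L=K_0(x)$, so that $[L:K_0]=e(x)$ and the absolute Galois group of $L$ is
the inertia group used to define $\fh_x$. Let $V$ be its representation on
\'etale cohomology. Then $V$ is crystalline and $D_{\cris}(V)=D$. Let $\bH$ be
the neutral component of the Zariski closure of its image. By Sen's theorem
\cite{Sen,Ser}, the Lie algebra of $\bH$ is $\fh_x$, and $\bH$ is the smallest
$\QQ_p$-subgroup through which the Hodge--Tate cocharacter factors.

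Call a cocharacter of $\GL_N$, where $N=\dim V$, \emph{admissible} if its
weights are the Hodge numbers of our family. Up to sign, the Hodge--Tate
cocharacter and its conjugates under $\mathrm{Aut}(\CC_p/\QQ_p)$ are
admissible. So $\bH$ is geometrically generated by admissible cocharacters.

Let $\bH'\subset\GL(D)$ be the neutral component of the automorphism group of
the fibre functor $D_{\cris}$ on the Tannakian category generated by $V$. It is
a $K_0$-group with Lie algebra $D_{\cris}(\fh_x)$, and it becomes conjugate to
$\bH$ over a large field. Hence it too is geometrically generated by admissible
cocharacters. The Hodge filtration is a filtration of this fibre functor over
$L$, so it is split by an admissible cocharacter of $\bH'$ \cite[IV.2]{Saa}.
The orbit $\bH'\cdot\varphi(x)$ has dimension $n(x)$.

Consider over $\ol K_0$ the $\bH'$-orbits of the flags defined by the
admissible cocharacters of $\bH'$. Let $Z$ be the union of the closures of
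those of dimension at most $n$. It is Galois stable, hence defined over $K_0$,
and it contains $\varphi(x)$.

It remains to bound $\deg Z$ in terms of the Hodge numbers. There are at most
$N!$ orbits, because a maximal torus of $\GL_N$ has at most $N!$ admissible
cocharacters. By \cite[proposition 2.2 and its proof]{Bor}, $\bH'$ is a product
of the images of at most $2N^2$ admissible cocharacters. So each orbit is the
image of a torus of dimension at most $2N^2$ under a map given by polynomials
of bounded degree. Its closure therefore has bounded degree.
\end{proof}

\begin{proof}[Proof of corollary~\ref{abelian}]
Take for $\cB$ an open subscheme of the moduli scheme in which $\cS$ is closed,
treating its components separately, and take $k=1$. Let $\mathfrak m$ be the
Lie algebra of the Mumford--Tate group of $x$. By Deligne's theorem that Hodge
classes on abelian varieties are absolutely Hodge \cite{Del}, we have
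$\fh_x\subset\mathfrak m\otimes\QQ_p$. By the theorem of Blasius and
Wintenberger \cite{Bla}, the $p$-adic comparison isomorphism matches the
\'etale and de Rham realisations of these classes. So
$D_{\dR}(\mathfrak m\otimes\QQ_p)$ is the de Rham realisation of $\mathfrak m$,
and $n(x)\le\dim\mathfrak m_\CC/F^0\mathfrak m_\CC$. The last number is the
dimension of the smallest special subvariety containing $x$. Now apply
theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of corollary~\ref{hyp}]
Let $d$ be the dimension of the variety of self-dual flags of Hodge type on
primitive cohomology, and let $h$ be the codimension of $F^m$. The connected
monodromy group of the universal family is the special orthogonal group
\cite{Bea}.

Choose a smooth geometrically irreducible locally closed $S\subset\cH_\QQ$ such
that $\mathbf{PGL}_{2m+2}\times S\to\cH_\QQ$ is \'etale. The period map is an
immersion on $S$, by Griffiths' infinitesimal Torelli theorem. By
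\cite[corollary 1.6]{BKU}, the Hodge locus of positive period dimension is not
Zariski dense in $\cH_\CC$. This locus is invariant under $\mathbf{PGL}_{2m+2}$,
so it is not dense in $S_\CC$ either. A positive-dimensional irreducible
$Y\subset S_\CC$ not contained in it is Hodge generic. Its connected monodromy
group is then non-trivial and normal \cite{And}, hence is the special
orthogonal group.

The union of the positive-dimensional $Y$ with smaller monodromy is therefore
not Zariski dense. It is stable under $\mathrm{Aut}(\CC)$, because the
algebraic monodromy group is the differential Galois group of the Gauss--Manin
connection. After removing its closure we have $\delta(Y)\ge d-\dim S$ for all
positive-dimensional $Y\subset S_\CC$.

Let $J$ be the Jacobian ring of a hypersurface of the family. By Griffiths'
description of primitive cohomology,
$$\dim S=\dim J_a,\qquad h=\sum_{j=1}^{m}\dim J_{ja-2m-2}.$$
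The dimension of $J_i$ is non-decreasing for $i\le(m+1)(a-2)$, and
$a\le ma-2m-2\le (m+1)(a-2)$. So the term $j=m$ is at least $\dim S$, while the
term $j=1$ is positive. Hence $h>\dim S$, and $S$ is $(d-h)$-free.

Spread $S$ out to a scheme $\cS=\cB$ over some $\ZZ[1/M]$ such that
$\mathbf{PGL}_{2m+2}\times\cS\to\cH$ is \'etale, and let $\cH^\circ$ be the
image. Since $\ol\ZZ_p$ is strictly henselian, any $X\in\cH^\circ(\ol\ZZ_p)$ is
projectively equivalent to the fibre at some $x\in\cS(\ol\ZZ_p)$.

The primitive vectors fixed by an open subgroup of inertia form a crystalline
representation on which inertia has finite image, hence acts trivially. If this
space is non-zero, we obtain a non-zero primitive cohomology class $\xi\in D$
lying in $F^m$. Let $Z\subset\Fl(D)$ be the variety of self-dual flags whose
$m$-th step contains $\xi$ and the $m$-th power of the hyperplane class. It is
defined over $K_0$, has bounded degree, and contains $\varphi(x)$.

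The orbit of $\xi$ under the orthogonal group is an open subset of an affine
quadric. The intersection form is non-zero on $F^m$, so this orbit meets $F^m$
in codimension $h$. By homogeneity $\dim Z=d-h$. Now apply
theorem~\ref{periods}.
\end{proof}

\subsection{Second reduction.}

We replace the subvariety in theorem~\ref{periods} by its Chow form. In
section~\ref{chow} we attach to $n$ and $\Delta$ a tensor construction $\bC$,
and a notion of \emph{incidence} between vectors of $\bC(D)$ and flags.
Incidence is a linear condition on the vector. By lemma~\ref{chowlem}(2),
theorem~\ref{periods} follows from the next statement.

\begin{theor}\label{main2}
Suppose that $S$ is $n$-free and fix $\Delta$. There is a constant $c$ such
that the following holds for $p\ge c$. If $x\in\cS(\OO_L)$ and $\varphi(x)$ is
incident to a non-zero vector $w\in\bC(D)$, then $[K_0(x):K_0]\le c$.
\end{theor}

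\subsection{Strategy for proving theorem~\ref{main2}.}

The conjugates of $x$ over $K_0$ lie in one residue polydisc, and they satisfy
one system of analytic equations. If they are close to each other, the
Ax--Schanuel theorem bounds their number. The difficulty is that a very
ramified point usually lies near the boundary of the polydisc. There the
periods are unbounded and have infinitely many zeros, as the function
$\log(1+u)$ shows.

Our first step (section~\ref{finiteness}) is a finiteness statement on
polydiscs of radius $p^{-\eta}$, uniform in $p$. It applies to solutions modulo
$p$, and it lets the vector $w$ move along a rational curve of bounded degree.
Corollary~\ref{formal} leaves room for exactly one such parameter.

In the second step (section~\ref{growth}) we pass an arc defined over $W[[u]]$
through $x$, so that $x$ is cut out on it by an Eisenstein polynomial $E$.
Frobenius shows that $w$ is close to an integral power series along this arc,
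with a bound independent of the ramification of $x$.

The third step (section~\ref{family}) is the main one. We expand $w$ in powers
of $E$. Only a bounded number of terms matter, and modulo $p$ a suitable
normalisation of $E$ behaves like an indeterminate independent of the
coefficients. Specialising this indeterminate produces the rational curve of
vectors. It also produces a whole disc of solutions modulo $p$, which the first
step forbids.

\section{Preliminaries.}\label{prelim}

\subsection{Crystalline cohomology.}\label{crys}

Enlarging $M$, we assume that $R$ is unramified over $\ZZ$, that the Hodge and
de Rham cohomology sheaves of $f$ are locally free, and that the Hodge spectral
sequence degenerates. Let $(\cV,\nabla,F^\bullet)$ be the de Rham cohomology in
degree $k$. Given $p\nmid M$ and $R\to W$, we use the following standard facts.

\begin{enumerate}
\item The $p$-adic completion of $(\cV,\nabla)$ is an $F$-crystal, with slopes
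in $[0,k]$. In particular its Frobenius is horizontal, integral, and invertible
after inverting $p$ \cite{BO}.
\item On each open residue polydisc the connection is trivial. Its space of
horizontal sections over $K_0$ is the crystalline cohomology $D$ of the
corresponding special fibre. Evaluation at a point $x\in\cB(\OO_L)$ of the
polydisc is the Berthelot--Ogus isomorphism $D\otimes L\simeq\cV_x[1/p]$
\cite{BO,Og}.
\item The \'etale cohomology of the generic fibre of $\cY_x$ is crystalline.
Its filtered module is $D$, with the filtration given by this isomorphism
\cite{Tsu}.
\end{enumerate}

\subsection{Chow forms.}\label{chow}

For a vector space $D$ of dimension $\operatorname{rk}\cV$, put
$\Pi(D)=\bigotimes_j\bigwedge^{\operatorname{rk}F^j}D$. A flag $F$ defines the
line $\ell_F=\bigotimes_j\det F^j$ in $\Pi(D)$. This is the Pl\"ucker
embedding. We put
$$\bC(D)=\bigl(\operatorname{Sym}^\Delta\Pi(D)\bigr)^{\otimes(n+1)} .$$
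An element $w$ of $\bC(D)$ is a polynomial $w(l_0,\dots,l_n)$ in $n+1$ linear
forms on $\Pi(D)$, homogeneous of degree $\Delta$ in each.

\begin{defi}
A flag $F$ is \emph{incident} to $w$ if $w(l_0,\dots,l_n)=0$ whenever all the
$l_i$ vanish on $\ell_F$. Equivalently, $w$ maps to zero in
$(\operatorname{Sym}^\Delta(\Pi(D)/\ell_F))^{\otimes(n+1)}$. We write $Z_w$ for
the variety of flags incident to $w$.
\end{defi}

\begin{lem}\label{chowlem}
Let the ground field have characteristic zero.
\begin{enumerate}
\item If $w\neq0$ then $\dim Z_w\le n$.
\item Let $Z\subset\Fl(D)$ be irreducible over the ground field, of dimension
at most $n$ and degree at most $\Delta$. Then $Z\subset Z_w$ for some non-zero
$w\in\bC(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\dim Z_w>n$, any $n+1$ hyperplanes have a common point on $Z_w$, so $w=0$.
For (2), take the Chow form of $Z$. It is a polynomial in $\dim Z+1$ linear
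forms, of degree $\deg Z$ in each. Multiply it by any non-zero form of the
complementary multidegree.
\end{proof}

\subsection{Charts.}\label{charts}

Cover $\cB$ by finitely many affine open sets $\cU$ which have \'etale
coordinates $t=(t_1,\dots,t_b)$ over $R$, and on which $\cV$ has a basis
adapted to $F^\bullet$. A point with values in a local ring factors through one
of them, so from now on we work in a single chart $\cU$.

Let $h$ be a vector of generators of the ideal of $\cS\cap\cU$. The bundle
$\bC(\cV)$ is free on $\cU$, say of rank $\rho$. There is a matrix $\bq$ with
entries in $\OO(\cU)$ such that the Hodge flag at $y$ is incident to
$w\in\bC(\cV_y)$ if and only if $\bq(y)w=0$.

Let $y\in\cU(\OO)$ and $z\in\OO^b$ with $v(z)>0$. We write $y+z$ for the point
with the same reduction as $y$ and with coordinates $t(y)+z$. The value of a
regular function at $y+z$ is given by its Taylor series, which has coefficients
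in $\OO$. If $v(z)\ge\eta$, every horizontal section $w$ of $\bC(\cV)$ on the
residue polydisc satisfies
\begin{equation}\label{taylor}
w(y+z)=\Gamma(y,z)\,w(y),\qquad
\Gamma(y,z)=\sum_\alpha A_\alpha(y)\frac{z^\alpha}{\alpha!}.
\end{equation}
Here the $A_\alpha$ are matrices over $\OO(\cU)$, independent of $p$, and
$A_0=1$. The term of index $\alpha$ has valuation at least
$|\alpha|(\eta-\frac1{p-1})\ge|\alpha|\eta/2$. Consequently
\begin{equation}\label{trunc}
\Gamma(y,z)\in\GL_\rho(\OO),\qquad \Gamma(y,z)\equiv\Gamma_0(y,z)\pmod p,
\end{equation}
where $\Gamma_0$ is the sum of the terms with $|\alpha|<p$. The denominators in
$\Gamma_0$ are prime to $p$.

\section{A uniform finiteness result.}\label{finiteness}

In this section we turn corollary~\ref{formal} into a statement which holds for
all large primes.

\subsection{Statement.}

Fix an integer $r\ge0$. A \emph{datum} consists of a prime $p\nmid M$, a map
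$R\to W$, a point $x\in(\cS\cap\cU)(\OO)$ and a vector $\bw\in\OO[T]^\rho$ of
polynomials of degree at most $r+1$.

\begin{defi}
Let $z\in\OO^b$ with $v(z)\ge\eta$. We call $z$ an \emph{approximate solution}
if there is $T\in\OO$ such that $\bw(T)$ is primitive and
\begin{equation}\label{system}
h(x+z)\equiv0,\qquad \bq(x+z)\,\Gamma(x,z)\,\bw(T)\equiv0\pmod p .
\end{equation}
If $\bw$ is constant and primitive, we call $z$ an \emph{exact solution} if
both expressions in \eqref{system} vanish.
\end{defi}

\begin{prop}\label{uniform}
Suppose that $S$ is $n$-free. There is a constant $c$ such that every datum
with $p\ge c$ has the following properties.
\begin{itemize}
\item[(a)] For some rational $\mu\in[2,3]$, no approximate solution satisfies
$v(z)=\mu\eta$.
\item[(b)] If $\bw$ is constant and primitive, there are at most $c$ exact
solutions.
\end{itemize}
\end{prop}

\subsection{Proof of proposition~\ref{uniform}.}

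Suppose the contrary. Then there is a sequence of data, indexed by $j$, with
$p_j\to\infty$, such that either all of them violate (a), or all $\bw_j$ are
constant and primitive and the number of exact solutions tends to infinity.

\subsubsection{The limit field.}
Fix a non-principal ultrafilter on the indices. Consider the ring of sequences
$a=(a_j)$, with $a_j\in\CC_{p_j}$, for which $v(a_j)/\eta_{p_j}$ is bounded
below. Put
$$\tilde v(a)=\lim v(a_j)/\eta_{p_j}\in\mathbb R\cup\{\infty\},$$
the limit being taken along the ultrafilter. The quotient by the ideal
$\{\tilde v=\infty\}$ is an algebraically closed valued field. Let $\fk$ be its
completion.

A non-zero element of $R$ is a unit at almost all $p_j$, so $K\subset\fk$. The
field $\fk$ has the cardinality of the continuum, so it embeds in $\CC$. Since
$\eta_{p_j}\to0$, a sequence with $a_j\equiv0\pmod{p_j}$ is zero in $\fk$. The
data define a point $x\in S(\fk)$ and a vector $\bw\in\fk[T]^\rho$.

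Choose $\varpi_j$ of valuation $\eta_{p_j}$ and substitute $z=\varpi_j\zeta$.
In each of the series $h(x_j+z)$, $\bq(x_j+z)$ and $\Gamma(x_j,z)$, the
coefficient of $\zeta^\alpha$ has valuation at least $|\alpha|\eta_{p_j}/2$.
Their limits therefore lie in the Tate algebra $\fk\langle\zeta\rangle$, and
they are the corresponding Taylor series at $x$. Because this estimate is
uniform in $j$, passing to the limit commutes with products, with evaluation at
points $\zeta_j\in\OO^b$, and with Gauss valuations.

The analogue of \eqref{taylor} for $\cV$ gives a period map $\varphi$ from the
closed unit polydisc over $\fk$ to $\Fl(\cV_x)$. For $w\in\fk^\rho$, the
equation $\bq(x+z)\Gamma(x,z)w=0$ says that $\varphi(\zeta)\in Z_w$.

\subsubsection{Finiteness in the limit.}
Let $Z$ be the Zariski closure of the union of the $Z_{\bw(T)}$, over those
$T\in\fk$ with $\bw(T)\ne0$. By lemma~\ref{chowlem}(1), $\dim Z\le n+1$.
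Consider the closed analytic subset
$$A=\{\zeta:\ h(x+z)=0,\ \varphi(\zeta)\in Z\}$$
of the closed unit polydisc. If $A$ had positive dimension, the completion of
$A$ at a smooth non-isolated point would contradict corollary~\ref{formal}. As
$A$ is affinoid, it is finite.

\subsubsection{The first case.}
Suppose that all the data violate (a). For each rational $\mu\in[2,3]$, choose
approximate solutions $z_j$ of valuation $\mu\eta_{p_j}$, with parameters
$T_j$. In the limit the congruences \eqref{system} become equalities, and
$\bw(T)\neq0$ because the $\bw_j(T_j)$ are primitive. We get a point
$\zeta\in A$ with $\tilde v(\zeta)=\mu-1$. So $A$ is infinite, a contradiction.

\subsubsection{The second case.}
Suppose that the $\bw_j$ are constant and primitive. Let $f_1,\dots,f_s\in
\fk\langle\zeta\rangle$ be the limits of the entries of \eqref{system}. Their
common zeros lie in $A$, so they generate an ideal of finite codimension $m$.
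For $1\le l\le b$, this ideal contains a non-zero polynomial $P_l(\zeta_l)$ of
degree at most $m$, say $P_l=\sum_ig_{li}f_i$.

Approximate the $g_{li}$ by polynomials. Then approximate their coefficients,
and those of $P_l$, by elements represented by sequences. We find that for
almost all $j$ the ideal $I_j\subset\CC_{p_j}\langle\zeta\rangle$ generated by
the entries of \eqref{system} contains elements
$$P_{l,j}(\zeta_l)+\epsilon_{l,j}(\zeta),\qquad \deg P_{l,j}\le m,\qquad
v(\epsilon_{l,j})>v(P_{l,j}).$$
By Weierstrass preparation we may multiply by a unit and assume that $P_{l,j}$
is monic with coefficients in $\OO$. Repeated division by the $P_{l,j}$ then
converges, and shows that $\CC_{p_j}\langle\zeta\rangle/I_j$ is spanned by at
most $m^b$ monomials. So there are at most $m^b$ exact solutions for almost all
$j$. This contradiction proves the proposition. \qed

\section{Growth of horizontal sections.}\label{growth}

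In this section we approximate a horizontal section, along an arc through $x$,
by a vector of integral power series.

\subsection{Situation.}\label{situation}

Let $L/K_0$ be an extension of degree $e$ inside $\CC_p$, with uniformiser
$\pi$ and Eisenstein polynomial $E(u)$. Put $\fS=W[[u]]$. Then $\fS/E=\OO_L$,
and the maximal ideal of $\fS$ is $(u,p)=(u,E)$. Note that $v(E(u))\ge1$
whenever $v(u)\ge1/e$.

Let $x\in\cU(\OO_L)$. By smoothness we may choose $\tilde x\in\cU(\fS)$ with
$\tilde x(\pi)=x$. We view $w\in\bC(D)$ as a horizontal section on the residue
polydisc of $x$. Its pull-back by $\tilde x$ is a series
$w(u)=\sum a_iu^i$, with $a_i\in K_0^\rho$, which converges on the open unit
disc. For $s>0$ we put
$$\nu_s(w)=\min_i\,(v(a_i)+is).$$
Let $\kappa$ be the degree of the polynomial functor $\bC$. From now on we take
$$r=\rho\kappa k .$$

\begin{prop}\label{approx}
Let $p\ge r+3$ and let $w\in\bC(D)$ be non-zero. After multiplying $w$ by a
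power of $p$, one can write $w(u)=w^\flat(u)+w^\sharp(u)$ on the disc
$v(u)\ge1/e$, where:
\begin{enumerate}
\item $w^\flat\in\fS^\rho$ and $\nu_{1/e}(w^\flat)<r+1$;
\item $v(w^\sharp(u))\ge(p-1)\,v(E(u))$ at every point of this disc.
\end{enumerate}
\end{prop}

\subsection{The action of Frobenius.}

\begin{lem}\label{dwork}
For all $w\in\bC(D)$ and $s>0$ one has $\nu_{ps}(w)\le\nu_s(w)+r$.
\end{lem}

\begin{proof}
Let $\phi$ be the Frobenius lift on $\fS$ with $\phi(u)=u^p$. By
section~\ref{crys} the Frobenius of $\tilde x^*\bC(\cV)$ is given by a matrix
$\Phi$ with entries in $\fS$. The map $\mathbf F\colon w\mapsto\Phi\,\phi(w)$
is a semilinear bijection of the space $\bC(D)$ of horizontal sections. Its
slopes lie in $[0,\kappa k]$, so $v(\det\mathbf F)\le r$. Since $\Phi$ is
integral,
\begin{equation}\label{frob}
\nu_s(\mathbf Fw)\ge\nu_s(\phi(w))=\nu_{ps}(w).
\end{equation}

The functions $\nu_s$ and $\nu_{ps}$ are norms, written additively, on a
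finite-dimensional space over the complete discretely valued field $K_0$. They
therefore have a common orthogonal basis $w_1,\dots,w_\rho$. Passing to top
exterior powers in \eqref{frob} gives
$$\sum_i\nu_s(w_i)+v(\det\mathbf F)\ge\sum_i\nu_{ps}(w_i).$$
Each difference $\nu_{ps}(w_i)-\nu_s(w_i)$ is non-negative, so each is at most
$r$. The lemma follows by orthogonality.
\end{proof}

\subsection{Proof of proposition~\ref{approx}.}

Normalise $w$ so that $0\le\nu_{1/(pe)}(w)<1$. Lemma~\ref{dwork} gives
$\nu_{1/e}(w)<r+1$. Moreover $v(a_i)\ge-\lfloor i/(pe)\rfloor$, so
$$w=\sum_{j\ge0}p^{-j}u^{pej}\,b_j,\qquad b_j\in W[u]^\rho .$$
Write $u^e=E+p\theta$ with $\theta\in W[u]$. Then
$$w=\sum_{j\ge0}\ \sum_{i=0}^{pj}\binom{pj}{i}\,p^{(p-1)j-i}\,E^i\,
\theta^{pj-i}\,b_j .$$
Let $w^\flat$ be the sum of the terms with $i\le(p-1)j$. Such a term lies in
$(p,E)^{(p-1)j}\fS^\rho$, so the sum converges in $\fS^\rho$.

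Let $w^\sharp$ be the sum of the other terms. They all have $j\ge1$ and
$i\ge1$, so they vanish at the roots of $E$. At any other point of the disc,
put $\lambda=v(E(u))\ge1$. Such a term has valuation at least
$$i(\lambda-1)+(p-1)j\ge(p-1)j\lambda .$$
This proves (2). In particular $\nu_{1/e}(w^\sharp)\ge p-1>r+1$, so
$\nu_{1/e}(w^\flat)=\nu_{1/e}(w)<r+1$. \qed

\section{A one-parameter family of Chow forms.}\label{family}

We keep the notation of section~\ref{situation} and put
$g(u)=t(\tilde x(u))\in\fS^b$. In this section we show that if $x$ is far from
the unramified point $\tilde x(0)$, then a single incidence at $x$ produces
many approximate solutions.

\subsection{Statement.}

\begin{theor}\label{pencil}
Let $p\ge r+3$ and $x\in(\cS\cap\cU)(\OO_L)$. Suppose that $\varphi(x)$ is
incident to a non-zero $w\in\bC(D)$, and that
$$v\bigl(g(\pi)-g(0)\bigr)<\eta .$$
Then there is $\bw\in\OO_L[T]^\rho$, of degree at most $r+1$, such that for
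every rational $\mu\ge2$ the datum $(x,\bw)$ has an approximate solution with
$v(z)=\mu\eta$.
\end{theor}

We normalise $w$ as in proposition~\ref{approx}. We write $g^{[j]}$ and
$E^{[j]}$ for the divided derivatives, which have coefficients in $W$.

\subsection{The choice of a disc.}\label{disc}

For real $s\ge1$ put
$$\psi(s)=\min_{j\ge1}\bigl(v(g^{[j]}(\pi))+js/e\bigr).$$
For rational $s$ this is the valuation of $g(u)-g(\pi)$ on the disc
$v(u-\pi)\ge s/e$. For $s=1$ that disc contains $0$, so $\psi(1)<\eta$. The
function $\psi$ is continuous, increasing, unbounded, and piecewise linear with
rational coefficients. Since $v(g^{[j]}(\pi))\ge0$, we have
$\psi(s+1)\le2\psi(s)$.

Let $a$ be the least positive integer with $\psi(a)\ge\eta$. Then $a\ge2$ and
$\psi(a)<2\eta$. Put
$$\fD=\{u\in\OO:\ v(u-\pi)\ge a/e\}.$$
This disc has the following properties.
\begin{itemize}
\item[(D1)] For all $u,u'\in\fD$ one has $v(u)=1/e$ and
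$v(g(u')-g(u))\ge\eta$.
\item[(D2)] For every rational $\mu\ge2$ there is $\pi'\in\fD$ with
$v(g(\pi')-g(\pi))=\mu\eta$.
\end{itemize}

The valuation of $E$ on $\fD$ is $\ell/e$ for an integer $\ell\ge e$, namely
\begin{equation}\label{ell}
\ell=\min_{j\ge1}\bigl(e\,v(E^{[j]}(\pi))+aj\bigr).
\end{equation}
The function
$$X(u)=E(u)/u^\ell$$
has valuation $0$ on $\fD$ and vanishes at $\pi$. So in the coordinate
$(u-\pi)/\pi^a$ its reduction $\ol X$ is a non-constant polynomial over
$\ol{\mathbb F}_p$.

\subsection{Expansions in powers of $X$.}

Let $\fS\langle\eps\rangle$ be the $(u,p)$-adic completion of $\fS[\eps]$. Its
elements are analytic functions on $\fD\times\OO$, and its quotient by $E$ is
$\OO_L\langle\eps\rangle$. The next lemma says that modulo $p$ the function $X$
behaves like an indeterminate over this quotient.

\begin{lem}\label{orth}
Let $f_0,\dots,f_s\in\fS\langle\eps\rangle$, and let $\lambda$ be the least
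Gauss valuation of the series $f_i(\pi,\eps)$. If $\lambda<1$, then
$\sum f_iX^i$ has valuation exactly $\lambda$ on $\fD\times\OO$.
\end{lem}

\begin{proof}
We have $\lambda=j/e$ for an integer $j<e$. Write $f_i=u^jf_i'+Ef_i''$ with
$f'_i,f''_i\in\fS\langle\eps\rangle$. The images $\ol{f'_i}\in\ol{\mathbb
F}_p[\eps]$ modulo $(u,p)$ are not all zero. On $\fD$ both $u$ and $E/u^j$ have
positive valuation. So $u^{-j}\sum f_iX^i$ is integral, with reduction
$\sum\ol{f_i'}(\eps)\,\ol X^i$. This is non-zero, because $\ol X$ is a
non-constant polynomial in a variable other than $\eps$.
\end{proof}

\begin{lem}\label{expansion}
There are an integer $m\ge0$ and vectors $Q_0,\dots,Q_{r+1}\in\fS^\rho$ such
that, for all $u\in\fD$:
\begin{enumerate}
\item $u^{-m}w(u)\equiv\sum_{i=0}^{r+1}Q_i(u)X(u)^i\pmod p$;
\item $Q_0(u)$ is primitive;
\item $h(\tilde x(u))\equiv0$ and $\bq(\tilde x(u))\,Q_0(u)\equiv0\pmod p$.
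\end{enumerate}
\end{lem}

\begin{proof}
For $m\ge0$ let $J_m$ be the ideal of $\fS$ generated by the elements
$u^{\max(m-i\ell,0)}E^i$, $i\ge0$. Thus $J_0=\fS$. Since $\ell\ge e$, every
element of $J_m$ satisfies $\nu_{1/e}\ge m/\ell$. By
proposition~\ref{approx}(1) there is therefore a largest $m$ with
$w^\flat\in J_m\fS^\rho$, and
\begin{equation}\label{mbound}
m<(r+1)\ell .
\end{equation}
So we can write
$$w^\flat=\sum_{i=0}^{r+1}u^{m-i\ell}E^iQ_i=u^m\sum_{i=0}^{r+1}Q_iX^i,$$
where $Q_i\in\fS^\rho$, and $Q_i$ is divisible by $u^{i\ell-m}$ when $i\ell>m$.
By proposition~\ref{approx}(2) and \eqref{mbound}, the valuation of
$u^{-m}w^\sharp$ on $\fD$ is at least $(p-r-2)\ell/e\ge1$. This proves (1).

The terms with $i\ell>m$ lie in $J_{m+1}\fS^\rho$. So does any other term for
which $Q_i\in(u,E)\fS^\rho$. By the maximality of $m$, some $Q_i(\pi)$ is
primitive. By lemma~\ref{orth} and (1), the function $u^{-m}w(u)$ has valuation
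$0$ on $\fD$.

By (D1), \eqref{taylor} and \eqref{trunc}, the values of $w$ at any two points
of $\fD$ differ by an element of $\GL_\rho(\OO)$. Hence $u^{-m}w(u)$ is
primitive at every point of $\fD$. Since $X(\pi)=0$, the vector
$$Q_0(\pi)\equiv\pi^{-m}w(\pi)\pmod p$$
is primitive. All the values of $Q_0$ on $\fD$ have the same reduction, which
proves (2).

By hypothesis $\bq(x)w(\pi)=0$, so $\bq(x)Q_0(\pi)\equiv0\pmod p$. The entries
of $\bq(\tilde x)Q_0$ therefore lie in the ideal $(p,E)$ of $\fS$. Those of
$h(\tilde x)$ lie in $(E)$. As $v(E)\ge1$ on $\fD$, we get (3).
\end{proof}

\subsection{Proof of theorem~\ref{pencil}.}

We show that the theorem holds for
$$\bw(T)=\sum_{i=0}^{r+1}Q_i(\pi)\,T^i .$$

\subsubsection{Translating the disc.}
Put $u'=u+u^a\eps=\vartheta u$. Since $a\ge2$, the element
$\vartheta=1+u^{a-1}\eps$ is a unit of $\fS\langle\eps\rangle$. If
$(u,\eps)\in\fD\times\OO$ then $u'\in\fD$. By \eqref{ell} we have
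$E^{[j]}\in u^{\max(\ell-aj,0)}\fS+E\fS$ for $j\ge1$. Hence
$$E(u')=E(u)+\sum_{j\ge1}E^{[j]}(u)\,u^{aj}\eps^j
=(1+u\beta_1)E(u)+u^\ell\beta_2$$
with $\beta_1,\beta_2\in\fS[\eps]$. Dividing by $(u')^\ell$ gives
\begin{equation}\label{affine}
X(u')=\alpha X(u)+\beta,\qquad
\alpha\in\fS\langle\eps\rangle^\times,\quad\beta\in\fS\langle\eps\rangle .
\end{equation}

\subsubsection{Replacing $X$ by an indeterminate.}
Put $G(u,\eps)=\Gamma_0(\tilde x(u),g(u')-g(u))$. This matrix has entries in
$\fS\langle\eps\rangle$. By (D1) and \eqref{taylor},
$$w(u')=\Gamma\bigl(\tilde x(u),g(u')-g(u)\bigr)\,w(u).$$
Divide by $u^m$, and apply lemma~\ref{expansion}(1), \eqref{trunc} and
\eqref{affine}. We obtain, on $\fD\times\OO$,
$$\vartheta^m\sum_iQ_i(u')\bigl(\alpha X(u)+\beta\bigr)^i\equiv
G\sum_iQ_i(u)X(u)^i\pmod p .$$
The difference of the two sides is a polynomial in $X(u)$ with coefficients in
$\fS\langle\eps\rangle^\rho$. By lemma~\ref{orth}, applied to each entry, these
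coefficients vanish modulo $p$ at $u=\pi$.

Fix $\eps\in\OO$, and put $\pi'=\pi+\pi^a\eps$ and $z=g(\pi')-g(\pi)$. Evaluate
$\vartheta$, $\alpha$ and $\beta$ at $(\pi,\eps)$. We have shown that
\begin{equation}\label{key}
\vartheta^m\sum_iQ_i(\pi')\,(\alpha T+\beta)^i\equiv\Gamma(x,z)\,\bw(T)
\pmod p
\end{equation}
as polynomials in $T$.

\subsubsection{End of the proof.}
Take $T=-\beta/\alpha\in\OO$ in \eqref{key}. This gives
$$\Gamma(x,z)\,\bw(T)\equiv\vartheta^m\,Q_0(\pi')\pmod p .$$
We have $x+z=\tilde x(\pi')$, and $v(z)\ge\eta$ by (D1). By
lemma~\ref{expansion}(2) the vector $\bw(T)$ is primitive. By
lemma~\ref{expansion}(3) the congruences \eqref{system} hold. So $z$ is an
approximate solution.

As $\eps$ runs through $\OO$, the point $\pi'$ runs through $\fD$. By (D2), the
valuation $v(z)$ takes every value $\mu\eta$ with $\mu\ge2$ rational. \qed

\section{The bound on ramification.}\label{end}

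\subsection{Proof of theorem~\ref{main2}.}

Apply proposition~\ref{uniform}, with $r=\rho\kappa k$, to each of the finitely
many charts. Let $c$ be larger than the resulting constants, and larger than
$M$, $r+3$ and $5$. Let $p\ge c$, and let $x$ and $w$ be as in
theorem~\ref{main2}. We may assume $L=K_0(x)$. Choose a chart containing $x$
and an arc $\tilde x$ as in section~\ref{situation}.

If $v(g(\pi)-g(0))<\eta$, then theorem~\ref{pencil} contradicts
proposition~\ref{uniform}(a). Hence $v(t(x)-g(0))\ge\eta$, where
$g(0)\in W^b$.

Let $\tau$ run through the $e$ embeddings of $L$ in $\CC_p$ over $K_0$. The
points $\tau x$ are distinct and have the same reduction as $x$. So they are of
the form $x+z_\tau$ for distinct vectors $z_\tau$. Since $\tau$ fixes $g(0)$,
we have $v(z_\tau)\ge\eta$.

Each $\tau x$ lies on $\cS$. As the horizontal section $w$ is defined over
$K_0$, we also have
$$\bq(x+z_\tau)\,\Gamma(x,z_\tau)\,w(x)=\bq(\tau x)\,w(\tau x)
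=\tau\bigl(\bq(x)w(x)\bigr)=0 .$$
Thus the $z_\tau$ are exact solutions for the constant vector $\bw$ obtained by
scaling $w(x)$ to be primitive. Proposition~\ref{uniform}(b) gives $e\le c$.

This proves theorem~\ref{main2}, and with it theorems~\ref{periods} and
\ref{main} and their corollaries. \qed

\begin{thebibliography}{99}

\bibitem{And} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures
and the theorem of the fixed part}, Compositio Math. 82 (1992).

\bibitem{ADEF} V. Aslanyan, G. Dill, S. Eterovi\'c, G. Fowler, \emph{Generic
Zilber--Pink for Shimura varieties}, arXiv:2612.22702.

\bibitem{BT} B. Bakker, J. Tsimerman, \emph{The Ax--Schanuel conjecture for
variations of Hodge structures}, Invent. Math. 217 (2019).

\bibitem{BKU} G. Baldi, B. Klingler, E. Ullmo, \emph{On the distribution of the
Hodge locus}, Invent. Math. 235 (2024).

\bibitem{BU} G. Baldi, D. Urbanik, \emph{Effective atypical intersections and
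applications to orbit closures}, arXiv:2406.16628.

\bibitem{Bea} A. Beauville, \emph{Le groupe de monodromie des familles
universelles d'hypersurfaces et d'intersections compl\`etes}, in Lecture Notes
in Math. 1194, 1986.

\bibitem{BO} P. Berthelot, A. Ogus, \emph{$F$-isocrystals and de Rham
cohomology I}, Invent. Math. 72 (1983).

\bibitem{Bla} D. Blasius, \emph{A $p$-adic property of Hodge classes on abelian
varieties}, in Motives, Proc. Sympos. Pure Math. 55, part 2, 1994.

\bibitem{Bor} A. Borel, \emph{Linear algebraic groups}, second edition,
Springer, 1991.

\bibitem{Col} R. Coleman, \emph{Ramified torsion points on curves}, Duke Math.
J. 54 (1987).

\bibitem{DR} C. Daw, J. Ren, \emph{Applications of the hyperbolic Ax--Schanuel
conjecture}, Compos. Math. 154 (2018).

\bibitem{Del} P. Deligne, \emph{Hodge cycles on abelian varieties}, in Lecture
Notes in Math. 900, 1982.

\bibitem{DP} N. Dogra, S. Pandit, \emph{A Buium--Coleman bound for the
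Zilber--Pink conjecture for curves inside abelian varieties}, arXiv:2608.24474.

\bibitem{DS} N. Dogra, A. Saha, \emph{Arithmetic jet spaces and the unramified
Zilber--Pink conjecture for subvarieties of abelian varieties},
arXiv:2610.17325.

\bibitem{Katz} N. Katz, \emph{Travaux de Dwork}, S\'eminaire Bourbaki, expos\'e
409, 1972.

\bibitem{Kis} M. Kisin, \emph{Crystalline representations and $F$-crystals}, in
Algebraic geometry and number theory, Progr. Math. 253, 2006.

\bibitem{Kli} B. Klingler, \emph{Hodge loci and atypical intersections:
conjectures}, arXiv:1711.09387.

\bibitem{KT} B. Klingler, S. Tayou, \emph{The Zilber--Pink conjecture for
varieties not defined over $\ol\QQ$}, arXiv:2504.00865.

\bibitem{KY} B. Klingler, A. Yafaev, \emph{The Andr\'e--Oort conjecture}, Ann.
of Math. 180 (2014).

\bibitem{LV} B. Lawrence, A. Venkatesh, \emph{Diophantine problems and $p$-adic
period mappings}, Invent. Math. 221 (2020).

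\bibitem{Og} A. Ogus, \emph{$F$-isocrystals and de Rham cohomology II:
convergent isocrystals}, Duke Math. J. 51 (1984).

\bibitem{Pap} G. Papas, \emph{The Zilber--Pink conjecture for curves in
$Y(1)^3$}, arXiv:2611.39180.

\bibitem{PST} J. Pila, A. Shankar, J. Tsimerman, \emph{Canonical heights on
Shimura varieties and the Andr\'e--Oort conjecture}, with an appendix by H.
Esnault and M. Groechenig, arXiv:2109.08788.

\bibitem{Saa} N. Saavedra Rivano, \emph{Cat\'egories tannakiennes}, Lecture
Notes in Math. 265, 1972.

\bibitem{Sen} S. Sen, \emph{Lie algebras of Galois groups arising from
Hodge--Tate modules}, Ann. of Math. 97 (1973).

\bibitem{Ser} J.-P. Serre, \emph{Groupes alg\'ebriques associ\'es aux modules
de Hodge--Tate}, Ast\'erisque 65 (1979).

\bibitem{Tsu} T. Tsuji, \emph{$p$-adic \'etale cohomology and crystalline
cohomology in the semi-stable reduction case}, Invent. Math. 137 (1999).

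\bibitem{UY} E. Ullmo, A. Yafaev, \emph{Galois orbits and equidistribution of
special subvarieties: towards the Andr\'e--Oort conjecture}, Ann. of Math. 180
(2014).

\bibitem{UrY} D. Urbanik, Z. Yang, \emph{Special loci in the moduli of curves},
arXiv:2610.08382.

\end{thebibliography}

\end{document}
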